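\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
{\bf\LARGE A short route to the $\sigma$-finite measure\\[4pt] of Brownian penalisations}\\[10pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large Preface}\end{center}

{\bf 1)} Najnudel, Roynette and Yor [NRY] proved that a single $\sigma$-finite measure $\W$ on path space governs a large family of penalisations of one-dimensional Brownian motion. Their central result has two halves. The measure $\W$ exists and is common to all Feynman--Kac penalisations (their Theorem 1.1.2), and it gives the limit of every penalisation by a weight in their class $\mathcal C$ (their Theorems 1.2.14 and 1.2.15). This note gives a simpler proof of both halves. It also proves the Feynman--Kac penalisation theorem, which [NRY] takes from [RVY, I]. No result about penalisations is assumed.

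The proof has three steps.

$\bullet$ We construct $\W$ from a 3-dimensional Bessel process whose origin recedes to infinity. The resulting measures increase, and their Markov property passes to the limit (Section 1).

$\bullet$ We prove one limit theorem for all the weights. The only estimate it needs is that $v(t)=\sqrt t\,W(F_t)$ satisfies $v(t)\le \mathrm{const}+\frac12 v(t/2)$ (Section 2).

$\bullet$ We identify the Feynman--Kac limit by taking the expectation of one martingale (Section 3).

Section 4, which the proof does not use, recovers the integral representations of $\W$. The extensions to other processes in Chapters 2--4 of [NRY] are not treated.

{\bf 2)} The earlier proofs run as follows. In [NRY], $\W$ is extracted from the penalised probabilities of [RVY, I] and decomposed with the help of [RVY, II]. The class $\mathcal C$ is then handled by Laplace transforms, a Tauberian theorem and Scheff\'e's lemma. Yano, Yano and Yor [YYY] start from the last-exit representation and use excursion theory and the convergence of meanders. Najnudel and Nikeghbali construct such measures for all submartingales of class $(\Sigma)$ in [NN1], and more briefly in [NN2]. Their penalisation theorem for diffusions [NN4] rests on hitting time estimates. Yano [Y] gives a general criterion for two multiplicative weights to yield the same $\sigma$-finite measure, and quotes the Brownian limit theorems from [RVY, I, II]. These last works cover more processes than we do. The gain here is that, for Brownian motion, we need no Laplace transform, Tauberian theorem, excursion theory, last-exit decomposition or extension of measures.

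{\bf 3)} Several ingredients are borrowed. Formulae (1.4) and (1.5) below are (1.2.3) and (1.1.49) of [NRY]. It is known that $\W_x$, restricted to paths avoiding a level, is a multiple of a Bessel law ([NRY], (1.2.76); see also [Y]); we turn this property into the definition. A monotone construction, indexed by the last zero rather than by a level, is used in [NN2]. The use of (1.5) to study $W(F_t|X_t|)$ comes from [NRY] and [NN3]. Lemma 1.3 is a mixing property in the sense of R\'enyi [R], and [YYY] uses a functional version of it. Bounding the transition density over the second half of the time interval is a standard device for conditioned random walks (see [DW]). Lemma 3.1 is the classical Volterra construction. Our contribution is to take (1.3) as the definition and to derive the limit theorems from the recursion (2.5).

\setcounter{section}{-1}
\section{Introduction}

{\bf 0.1} \underline{Notation.}

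Let $\Omega=\mathcal C(\R_+\to\R)$, with coordinate process $(X_t)$, natural filtration $(\F_t)$ and shifts $(\theta_t)$. Wiener measure started at $x$ is $W_x$, and $W=W_0$. We write $\mu(Z)$ for $\int Z\,d\mu$ and $b(\F_t)$ for the bounded $\F_t$-measurable variables. The path $\omega\circ_t\omega'$ follows $\omega$ up to time $t$ and then follows $\omega'$. For $a\ge0$, with $\sup\emptyset=0$, set
\[
I_t=\inf_{s\le t}X_s,\qquad \sigma_a=\sup\{t:|X_t|\le a\},\qquad g=\sigma_0 .
\]
For $t>0$, we have $\sigma_a<t$ if and only if $|X_s|>a$ for all $s\ge t$.

Let $(L_t^y)$ be the local times of $X$, and $L_t=L_t^0$. Let $\mathcal I$ be the set of positive measures $q$ with $0<\int_\R(1+|y|)\,q(dy)<\infty$, and put $A_t^{(q)}=\int_\R L_t^y\,q(dy)$.

{\bf 0.2} \underline{The result.}

{\bf Main Theorem} ([NRY], Theorems 1.1.1, 1.1.2, 1.2.14 and 1.2.15). {\it There is a positive $\sigma$-finite measure $\W$ on $(\Omega,\F_\infty)$, of infinite mass, with the following properties. We write $\W_x$ for its translate by $x$.

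{\bf 1)} Let $q\in\mathcal I$ and $A=A^{(q)}$. The problem
\begin{equation}
\varphi''=q\varphi\ \text{ (in the sense of distributions)},\qquad \varphi'(+\infty)=-\varphi'(-\infty)=1
\end{equation}
has a unique solution $\varphi_q$. It is convex and strictly positive, and
\begin{equation}
\varphi_q(x)=\W_x\big(e^{-A_\infty/2}\big)=\lim_{t\to\infty}\sqrt{\frac{\pi t}{2}}\;W_x\big(e^{-A_t/2}\big).
\end{equation}
There is a probability $W^{(q)}_{x,\infty}$ on $\F_\infty$ such that, for all $s\ge0$ and $\Gamma_s\in b(\F_s)$,
\begin{equation}
\lim_{t\to\infty}\frac{W_x(\Gamma_s e^{-A_t/2})}{W_x(e^{-A_t/2})}
=W^{(q)}_{x,\infty}(\Gamma_s)
=W_x\Big(\Gamma_s\,\frac{\varphi_q(X_s)}{\varphi_q(x)}\,e^{-A_s/2}\Big).
\end{equation}
Under this probability $A_\infty$ is a.s.\ finite and, whatever $q\in\mathcal I$,
\begin{equation}
\W_x=\varphi_q(x)\,e^{A_\infty/2}\cdot W^{(q)}_{x,\infty}.
\end{equation}

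{\bf 2)} Let $(F_t)$ belong to the class $\mathcal C$. This means that it is adapted, that $0\le F_t\le F_s$ $W$-a.s.\ for $s\le t$, that for some $a\ge 0$ one has $F_t=F_\infty$ whenever $t\ge\sigma_a$, and that $\W(F_\infty)<\infty$. Then
\begin{equation}
\lim_{t\to\infty}\sqrt{\frac{\pi t}{2}}\;W(F_t)=\lim_{t\to\infty}W(F_t|X_t|)=\W(F_\infty).
\end{equation}
If $\W(F_\infty)>0$, then for all $s\ge0$ and $\Gamma_s\in b(\F_s)$, with $M_s$ as in (1.4) below,
\begin{equation}
\lim_{t\to\infty}\frac{W(\Gamma_sF_t)}{W(F_t)}=\frac{\W(\Gamma_sF_\infty)}{\W(F_\infty)}=\frac{W\big(\Gamma_sM_s(F_\infty)\big)}{\W(F_\infty)}.
\end{equation}}

Formulae (0.3) and (0.4) determine $\W$, so it is the measure of [NRY].

{\bf 0.3} \underline{The classical facts used.}

Let $\beta$ be a standard Brownian motion in $\R^3$ and $e$ a unit vector. For $r\ge0$, let $P^{(3)}_r$ be the law of $|re+\beta|$. Under these laws $X$ is Markov and tends to $+\infty$. For $r,y>0$ and $c\ge0$ (see [ReY], Chap.~VI, \S3, and [BS]),
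\begin{gather}
r\,P_r^{(3)}\big|_{\F_t}=X_t\,1_{I_t>0}\cdot W_r\big|_{\F_t},\\
P^{(3)}_r(I_\infty>c)=(1-c/r)_+,\\
P^{(3)}_r(L^y_\infty)=2y^2/(r\vee y)\le 2y.
\end{gather}
Beyond these, the proof of the Main Theorem uses only the It\^o--Tanaka formula and basic properties of Brownian motion and its local times.

\section{Existence of $\W$ and first properties}

{\bf 1.1} \underline{Definition of $\W$.}

For $x>b$, let $Q_x^b$ be $(x-b)$ times the law of $b+X$ under $P^{(3)}_{x-b}$. For $x\le b$, let $Q^b_x=0$. The Markov property and (0.7) give, for nonnegative $\Gamma_t$ and $H$, measurable with respect to $\F_t$ and $\F_\infty$ respectively,
\begin{equation}
Q_x^b(\Gamma_tH)=W_x\Big(\Gamma_t\,1_{I_t>b}\int H(X\circ_t\omega')\,Q^b_{X_t}(d\omega')\Big).
\end{equation}

{\bf Lemma 1.1.} {\it For $b\le c$,}
\begin{equation}
1_{I_\infty>c}\cdot Q_x^b=Q_x^c .
\end{equation}

{\bf Proof of Lemma 1.1.} By (0.8), $Q^b_y(I_\infty>c)=(y-c)_+$. Two applications of (1.1) therefore give
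\[
Q_x^b(\Gamma_t1_{I_\infty>c})=W_x\big(\Gamma_t1_{I_t>c}\,(X_t-c)\big)=Q_x^c(\Gamma_t).
\]
Two finite measures which agree on every $\F_t$ are equal. \qed

Thus $Q_x^b$ increases as $b$ decreases, and an increasing limit of measures is a measure. We define
\begin{equation}
\W_x^+=\lim_{b\downarrow-\infty}Q_x^b,\qquad
\W_x^-=\text{image of $\W^+_{-x}$ under }\omega\mapsto-\omega,\qquad
\W_x=\W_x^++\W_x^- .
\end{equation}
Clearly $\W_x$ is the translate of $\W:=\W_0$ by $x$. By (1.2), $1_{I_\infty>b}\cdot\W^+_x=Q^b_x$.

{\bf 1.2} \underline{Properties of $\W$.}

{\bf Theorem 1.2.} {\it
{\bf 1)} $\W_x$ is $\sigma$-finite and has infinite mass, and $|X_t|\to\infty$ $\W_x$-a.e.

{\bf 2)} For $\Gamma_t$ and $H$ as in (1.1),
\begin{equation}
\W_x(\Gamma_tH)=W_x\big(\Gamma_tM_t(H)\big),\quad\text{where}\quad
M_t(H):=\int H(X\circ_t\omega')\,\W_{X_t}(d\omega').
\end{equation}

{\bf 3)} For $a\ge0$, $t>0$ and $\Gamma_t\in b(\F_t)$,
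\begin{equation}
\W_x(\Gamma_t1_{\sigma_a<t})=W_x\big(\Gamma_t(|X_t|-a)_+\big).
\end{equation}
Points 2) and 3) also hold with $\W^+$ in place of $\W$, and $X_t$ in place of $|X_t|$.}

{\bf Proof of Theorem 1.2.} By symmetry it suffices to treat $\W^+_x$. This measure is carried by the paths which tend to $+\infty$, and it gives mass $(x-b)_+$ to $\{I_\infty>b\}$. This proves 1). Point 2) is (1.1) with $b\downarrow-\infty$, by monotone convergence. A path which tends to $+\infty$ avoids $[-a,a]$ if and only if $I_\infty>a$. Since $\W_y^+(I_\infty>a)=(y-a)_+$, point 3) is point 2) with $H=1_{\sigma_a<t}$. \qed

Taking $H=1$ in (1.4) shows that $\W_x(\Gamma_t)$ is $0$ if $W_x(\Gamma_t)=0$, and is infinite otherwise. In particular, local times exist $\W_x$-a.e.\ and have their usual pathwise properties.

{\bf Lemma 1.3.} {\it Let $a\ge0$ and $Y_t=(|X_t|-a)_+/\sqrt t$. If $H\in L^1(\W_x)$ and $f$ is bounded and Lipschitz, then}
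\begin{equation}
\W_x\big(Hf(Y_t)\big)\longrightarrow \W_x(H)\,E f(|\beta_1|)\qquad(t\to\infty).
\end{equation}

{\bf Proof of Lemma 1.3.} Again we treat $\W_x^+$. The variables $\Gamma_s1_{I_\infty>b}$, with $s\ge0$, $b<x$ and $\Gamma_s\in b(\F_s)$, are dense in $L^1(\W_x^+)$. So it suffices to prove (1.6) for $H=\Gamma_s$ and the measure $Q_x^b$. Up to normalisation, this measure is the law of $X=b+|(x-b)e+\beta|$. In this representation,
\[
\big|\sqrt t\,Y_t-|\beta_t-\beta_s|\big|\le a+|b|+(x-b)+|\beta_s|,
\]
so $Y_t$ may be replaced by $|\beta_t-\beta_s|/\sqrt t$. This variable is independent of $\Gamma_s$ and converges in law to $|\beta_1|$. \qed

\section{A penalisation theorem for dominated weights}

{\bf 2.1} \underline{The limit theorem.}

{\bf Theorem 2.1.} {\it Let $(F_t)$ be adapted, with $0\le F_t\le F_s$ $W_x$-a.s.\ for $s\le t$. Assume that, for some $a\ge0$ and $D\in L^1(\W_x)$,
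\begin{equation}
F_t\,1_{\sigma_a<t}\le D\qquad \W_x\text{-a.e., for every }t>0 .
\end{equation}
Let $(G_t)$ be adapted, with $|G_t|\le F_t$ and $G_t\to G_\infty$ $\W_x$-a.e. Then}
\begin{equation}
\lim_{t\to\infty}\sqrt{\frac{\pi t}{2}}\;W_x(G_t)=\lim_{t\to\infty}W_x(G_t|X_t|)=\W_x(G_\infty).
\end{equation}

{\bf Proof of Theorem 2.1.} Put $v(t)=\sqrt t\,W_x(F_t)$. Note that $F_0$ is a.s.\ a constant, which bounds every $F_t$.

{\it i)} \underline{We split $W_x(G_t)$ in two.}

For $\eps>0$, let $f_\eps(y)=1/(y\vee\eps)$, so that $1=yf_\eps(y)+(1-y/\eps)_+$ for $y\ge 0$. Take $y=Y_t$, multiply by $\sqrt t\,G_t$ and apply (1.5):
\begin{equation}
\sqrt t\,W_x(G_t)=\W_x\big(G_t1_{\sigma_a<t}\,f_\eps(Y_t)\big)+R_t,\qquad
R_t:=\sqrt t\,W_x\big(G_t(1-Y_t/\eps)_+\big).
\end{equation}
We have $|G_t|\le F_{t/2}$, and the conditional density of $X_t$ given $\F_{t/2}$ is at most $1/\sqrt{\pi t}$. Hence
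\begin{equation}
|R_t|\le\sqrt t\,W_x\big(F_{t/2}1_{|X_t|<a+\eps\sqrt t}\big)
\le\sqrt{\frac8\pi}\Big(\eps+\frac a{\sqrt t}\Big)v(t/2)\le2\eps\,v(t/2),
\end{equation}
the last inequality holding for $t$ large enough, since $\sqrt{8/\pi}<2$.

{\it ii)} \underline{We show that $v$ is bounded.}

Step i) did not use the convergence of $G_t$, so we may apply it with $G=F$ and $\eps=1/4$. By (2.1), there is $T>0$ such that
\begin{equation}
v(t)\le4\,\W_x(D)+\tfrac12\,v(t/2)\qquad(t\ge T).
\end{equation}
Let $K=\max\big(8\W_x(D),F_0\sqrt T\big)$. Then $v\le K$ on $[0,T]$, hence on $[0,2^nT]$ for every $n$, by induction.

{\it iii)} \underline{We pass to the limit.}

Since $\sigma_a<\infty$ a.e., (2.1) and dominated convergence give
\begin{equation}
G_t1_{\sigma_a<t}\longrightarrow G_\infty\quad\text{in }L^1(\W_x).
\end{equation}
From (2.3), (2.4), (2.6) and Lemma 1.3,
\[
\limsup_{t\to\infty}\Big|\sqrt t\,W_x(G_t)-\W_x(G_\infty)\,Ef_\eps(|\beta_1|)\Big|\le2\eps K .
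\]
As $\eps\downarrow0$, $Ef_\eps(|\beta_1|)$ increases to $E(1/|\beta_1|)=\sqrt{2/\pi}$. This gives the first limit in (2.2).

By (1.5) and (2.6), $W_x\big(G_t(|X_t|-a)_+\big)\to\W_x(G_\infty)$. Replacing $(|X_t|-a)_+$ by $|X_t|$ changes the left side by at most $aW_x(F_t)\le aK/\sqrt t$. This gives the second limit. \qed

{\bf 2.2} \underline{Proof of point 2) of the Main Theorem.}

For $(F_t)\in\mathcal C$, condition (2.1) holds with $D=F_\infty$, and $F_t\to F_\infty$ $\W$-a.e. Taking $G_t=F_t$ gives (0.5). Taking $G_t=\Gamma_sF_t1_{t\ge s}$, with $|\Gamma_s|\le1$, gives the first equality in (0.6). The second is (1.4). \qed

{\bf Remark 2.2.} The boundedness of $F$ alone does not dispose of the paths which end near $0$. Indeed $W\big(1/(1+X_t^2)\big)\sim\sqrt{\pi/(2t)}$, so the bound displayed before (1.2.122) in [NRY] gives $O(t^{-1/2})$, where $o(t^{-1/2})$ is needed. Here these paths are controlled by (2.4), which uses monotonicity.

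\section{Feynman--Kac penalisations}

{\bf 3.1} \underline{The Sturm--Liouville equation.}

{\bf Lemma 3.1.} {\it For $q\in\mathcal I$, problem (0.1) has a convex and strictly positive solution.}

{\bf Proof of Lemma 3.1.} Put $m(dy)=(1+|y|)\,q(dy)$, $u_0=1$ and
$u_{n+1}(x)=\int(x-y)_+\,u_n(y)\,q(dy)$.
For $y<x$ we have $(x-y)(1+y_+)\le(1+x_+)(1+|y|)$. By induction,
\[
u_n(x)\le(1+x_+)\;m^{\otimes n}\{y_n<\dots<y_1<x\}\le(1+x_+)\,m(\R)^n/n! .
\]
So $u=\sum_n u_n$ is finite and $q$-integrable, and $u(x)=1+\int(x-y)_+u(y)\,q(dy)$. Thus $u\ge1$ is a convex solution of $u''=qu$, with $u'(-\infty)=0$ and $u'(+\infty)=\int u\,dq\in(0,\infty)$. The mirror construction gives a convex solution $\tilde u\ge1$ with $\tilde u'(+\infty)=0$ and $\tilde u'(-\infty)\in(-\infty,0)$. Take $\varphi=u/u'(+\infty)+\tilde u/|\tilde u'(-\infty)|$. \qed

{\bf 3.2} \underline{Proof of point 1) of the Main Theorem.}

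Let $F_t=e^{-A_t/2}$. If $\varphi$ is any solution of (0.1), then $\varphi'$ is bounded and $\varphi(y)\sim|y|$ as $|y|\to\infty$. The It\^o--Tanaka formula gives $d\big(F_t\varphi(X_t)\big)=F_t\varphi'(X_t)\,dX_t$, whence
\begin{equation}
W_x\big(F_t\,\varphi(X_t)\big)=\varphi(x).
\end{equation}

{\it i)} \underline{We check condition (2.1).}

The solution of Lemma 3.1 satisfies $\varphi(y)\ge c|y|$ for some $c>0$. By (1.5) and (3.1),
\[
\W_x(F_\infty1_{g<t})\le \W_x(F_t1_{g<t})=W_x(F_t|X_t|)\le\varphi(x)/c .
\]
Letting $t\to\infty$, we see that $\exp(-A^{(q)}_\infty/2)$ is $\W_x$-integrable, for every $q\in\mathcal I$. Now choose $a$ so that $q'=1_{[-a,a]}\cdot q$ is not zero. On $\{\sigma_a<t\}$ we have $A_t^{(q)}\ge A_t^{(q')}=A_\infty^{(q')}$. Hence (2.1) holds with $D=\exp(-A_\infty^{(q')}/2)$.

{\it ii)} \underline{We prove (0.2) and uniqueness.}

Let $\varphi$ be any solution of (0.1). For each $\eps>0$ there is $C_\eps$ such that $\big|\varphi(y)-|y|\big|\le\eps|y|+C_\eps$. By Theorem 2.1, $W_x(F_t|X_t|)\to\W_x(F_\infty)$ and $W_x(F_t)\to0$. Letting $t\to\infty$ in (3.1), and then $\eps\to0$, gives $\varphi(x)=\W_x(F_\infty)$. So the solution is unique, and (0.2) follows from (2.2).

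{\it iii)} \underline{We prove (0.3) and (0.4).}

Define the probability $W^{(q)}_{x,\infty}=\varphi_q(x)^{-1}F_\infty\cdot\W_x$. Theorem 2.1 with $G_t=\Gamma_sF_t1_{t\ge s}$, $|\Gamma_s|\le 1$, gives the first equality in (0.3). Since $F_\infty=F_s\cdot(F_\infty\circ\theta_s)$, we have $M_s(F_\infty)=F_s\,\varphi_q(X_s)$, so (1.4) gives the second. Finally, by (0.9), for $b<x$,
\[
Q_x^b(A_\infty)\le2(x-b)\int(y-b)_+\,q(dy)<\infty .
\]
Hence $A_\infty<\infty$ $\W_x^+$-a.e., and $\W_x^-$-a.e.\ by symmetry. We may therefore divide by $F_\infty$ in the definition of $W^{(q)}_{x,\infty}$, which gives (0.4). The Main Theorem is proved. \qed

{\bf Remark 3.2.} The remaining assertion of Theorem 1.1.1 of [NRY] follows at once. By (0.3) and Girsanov's theorem, under $W^{(q)}_{x,\infty}$ the process $X$ is the diffusion with drift $\varphi_q'/\varphi_q$, and so has scale function $\int_0^\cdot\varphi_q^{-2}$. It is transient by point 1) of Theorem 1.2.

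\section{Another description of $\W$}

We recover the representations (1.1.40) and (1.1.43) of [NRY]. Let $P_0^{(3,\mathrm{sym})}$ be the average of $P_0^{(3)}$ and its image under $\omega\mapsto-\omega$. Let $W^{\tau_l}$ be the law of Brownian motion up to the inverse local time $\tau_l$, and $\Pi^{(t)}$ the law of the Brownian bridge of length $t$ from $0$ to $0$. Concatenation of laws is denoted by $\circ$.

{\bf Theorem 4.1.}
\begin{equation}
\W=\int_0^\infty dl\;W^{\tau_l}\circ P_0^{(3,\mathrm{sym})}
=\int_0^\infty\frac{dt}{\sqrt{2\pi t}}\;\Pi^{(t)}\circ P_0^{(3,\mathrm{sym})}.
\end{equation}

{\bf Proof of Theorem 4.1.} Write $\W^+=\W_0^+$.

{\it i)} \underline{The path before $g$.}

By (1.5) for $\W^+$ and Tanaka's formula, for $0<s<t$ and $\Gamma_s\in b(\F_s)$,
\[
\W^+(g<t)=\tfrac12W(L_t),\qquad
\W^+(\Gamma_s1_{s\le g<t})=\tfrac12W\big(\Gamma_s(L_t-L_s)\big).
\]
The first identity shows that $g$ has no atom. By the second and the monotone class theorem, for every predictable $\Phi\ge0$,
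\begin{equation}
\W^+(\Phi_g)=\tfrac12\,W\Big(\int_0^\infty\Phi_s\,dL_s\Big)=\tfrac12\int_0^\infty W(\Phi_{\tau_l})\,dl .
\end{equation}

{\it ii)} \underline{The path after $g$.}

Take $\Phi=\Gamma_s1_{(s,t]}$, and let $H$ be bounded and continuous on $\Omega$. Let $g_n$ be the first multiple of $2^{-n}$ strictly greater than $g$. For each such multiple $u$, the variable $\Phi_g1_{g_n=u}$ is $\W^+$-a.e.\ the product of an $\F_u$-measurable variable and of $1_{I_\infty>0}\circ\theta_u$. For $y>0$ we have $1_{I_\infty>0}\cdot\W_y^+=y\,P^{(3)}_y$. Applying (1.4) for $\W^+$ at time $u$ and summing over $u$, we get
\[
\W^+\big(\Phi_g\,H\circ\theta_{g_n}\big)=\W^+\big(\Phi_g\,P^{(3)}_{X_{g_n}}(H)\big).
\]
As $n\to\infty$, $g_n\to g$ and $X_{g_n}\to0$. Moreover $y\mapsto P_y^{(3)}(H)$ is continuous on $[0,\infty)$, and $\Phi_g$ is integrable. By dominated convergence,
\[
\W^+(\Phi_g\,H\circ\theta_g)=\W^+(\Phi_g)\,P_0^{(3)}(H).
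\]
The monotone class theorem extends this to all predictable $\Phi\ge0$ and measurable $H\ge0$. With (4.2) and symmetry, this is the first equality in (4.1). The second follows from the identity $\int_0^\infty dl\,W^{\tau_l}=\int_0^\infty(2\pi t)^{-1/2}\,\Pi^{(t)}\,dt$ of Biane and Yor [BY]. \qed

\end{document}
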